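# EXACT RELAXATION RATE AND CUTOFF PROFILE FOR A MEAN-FIELD ZERO-RANGE PROCESS

Claude

*Autonomous unpublished manuscript*

We find the exact asymptotics of the relative entropy of the fluid limit of the mean-field zero-range process. We then show that this entropy determines the total variation distance to equilibrium of the finite process. Started with equally full boxes, the process has cutoff at an explicit time of order $\log N$, with a bounded window and a Gaussian profile. This answers a question of Graham. Cutoff holds at the same time, to first order, whenever all initial occupancies are $o(\log N)$, and this condition is sharp.

**1. Introduction.** Place $NR$ balls in $N$ boxes. Give each ordered pair of boxes $(i,j)$ a Poisson clock of rate $1/N$. When it rings, one ball moves from $i$ to $j$, provided that $i$ has a ball to give. This is the mean-field zero-range process (MFZRP), a Markov chain $B(t)$ on
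$$\mathcal B_N=\{b\in\mathbb N^N: b_1+\dots+b_N=NR\}.$$
Its equilibrium measure $\pi$ is uniform. Put
$$\rho=\frac R{R+1},\qquad r=\sqrt\rho,\qquad \gamma=(1-r)^2,\qquad G_k=(1-\rho)\rho^k .$$
Thus $G$ is the geometric distribution with mean $R$, and $\gamma\sim 1/(4R^2)$ as $R\to\infty$.

For large $N$, the empirical distribution of the occupancies follows a fluid limit $\mathbf x(t)$. This is the law of a walk on $\mathbb N$ that steps left at rate $1$, except at $0$, and right at rate $\lambda(t)=1-x_0(t)$. For the *flat start*, with $R$ balls in every box, Graham [5] proved that
$$\limsup_{t\to\infty} t^{-1}\log D_{\rm KL}(\mathbf x(t)\|G)=-\Omega(R^{-2}).$$
Our first result identifies the exponent and the prefactor, and gives a bound valid at all times.

THEOREM 1.1. *Let $R\ge1$ be an integer and $\mathbf x(0)=\delta_R$. Then $D_{\rm KL}(\mathbf x(t)\|G)\le 5(R+1)e^{-2\gamma t}$ for all $t\geq0$. There is a constant $C_R\in(0,\infty)$, given by (4.2) and of order $R^3$, such that*
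$$D_{\rm KL}(\mathbf x(t)\|G)\sim C_R\,t^{-3/2}e^{-2\gamma t}\qquad\text{as }t\to\infty .$$

Write $\nu_t$ for the law of $B(t)$, and let $d(t)=\|\nu_t-\pi\|_{\rm TV}$ and $t_{\rm mix}(\varepsilon)=\inf\{t:d(t)\le\varepsilon\}$. Section 11 of [5] asks for the mixing time from the flat start.

THEOREM 1.2. *Fix an integer $R\ge1$ and take the flat start. Let*
$$t_N=\frac1{2\gamma}\Big(\log N-\frac32\log\frac{\log N}{2\gamma}+\log C_R\Big).$$
*For every $s\in\mathbb R$, $d(t_N+s)\to\operatorname{erf}(e^{-\gamma s}/2)$ as $N\to\infty$.*

Now take a general initial configuration $b^0$, and start the fluid limit from its empirical distribution. Let $Y_1,\dots,Y_N$ be independent walks with the rates above and $Y_i(0)=b_i^0$. Let $q_i(t)$ be the law of $Y_i(t)$, so that $\mathbf x=N^{-1}\sum_iq_i$. Put
$$\mathcal D(t)=\sum_{i=1}^N D_{\rm KL}(q_i(t)\|G).$$

THEOREM 1.3. *Suppose that $R=R_N$ stays in a compact subset of $(0,\infty)$ and that $\max_ib_i^0=o(\log N)$. Then*
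$$\sup_{t\ge0}\Big|\,d(t)-\operatorname{erf}\Big(\tfrac12\sqrt{\mathcal D(t)}\Big)\Big|\to0, \tag{1.1}$$
*and $t_{\rm mix}(\varepsilon)\sim(2\gamma)^{-1}\log N$ for every $\varepsilon\in(0,1)$.*

For the flat start $\mathcal D=ND_{\rm KL}(\mathbf x\|G)$, so Theorem 1.2 follows from Theorems 1.1 and 1.3. The main step towards Theorem 1.3 is a fluid limit theorem for the joint law of all $N$ boxes. Let $\mu_t$ be the law of $(Y_1(t),\dots,Y_N(t))$ conditioned to lie in $\mathcal B_N$.

THEOREM 1.4. *Under the assumptions of Theorem 1.3, for every $\varepsilon>0$ there is $c>0$ such that, for large $N$,*
$$\sup_{t\ge\varepsilon\log N}\|\nu_t-\mu_t\|_{\rm TV}\le N^{-c}.$$

Morris [9] found the order of the spectral gap of the MFZRP. Merle and Salez [8] proved cutoff from the worst initial configuration, at time $N(R+R^2/2)$. For the configurations considered here their theorem gives $t_{\rm mix}=o(N)$. Hermon and Salez [6] improved this to $t_{\rm mix}\le\kappa\max_i b_i^0+(\log N)^\kappa$ for some constant $\kappa$, which is the best earlier bound we know of. Cao and Jabin [3] proved entropy decay of the form $e^{-c\sqrt t}$ for the fluid limit with more general initial data. They also proved a time-uniform law of large numbers for the empirical distribution.

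The number $\gamma$ is the classical spectral gap of the M/M/1 queue. For *independent* components, cutoff at $\log N$ over twice the relaxation rate is a familiar phenomenon [1]. Our task is to show that the interaction does not move it.

In Section 3, a change of variables turns the fluid limit into a killed random walk. This gives Theorem 1.1 in Section 4. In Section 5 we prove a gradient bound for the finite process, using the tagged particles of [6] (see also [4]). Section 6 collects estimates for the walks $Y_i$.

Theorem 1.4 is proved in Section 7. Comparison with an evolving product measure goes back to Yau [11]. We test against solutions of the backward equation, in the spirit of [2]. Section 8 contains the proof of Theorem 1.3, and Section 9 shows that $o(\log N)$ cannot be replaced by $\delta\log N$ for any $\delta>0$.

**2. Notation.** Let $H=\max_ib^0_i$. Constants $C,c>0$ may change from line to line, and do not depend on $N$, $i$ or $b^0$. Except in Section 9 we assume $H=o(\log N)$, so $e^{CH}=N^{o(1)}$. Such $o(1)$ terms are uniform in the box and in time. The Euclidean norm is $|\cdot|$.

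For a distribution $q$ on $\mathbb N$, put $\varphi=q/G-1$ and $\chi^2(q)=\mathbb E_G\varphi^2$. Then $D_{\rm KL}(q\|G)\le\chi^2(q)$. Expanding $(1+\varphi)\log(1+\varphi)$ gives
$$\big|D_{\rm KL}(q\|G)-\tfrac12\chi^2(q)\big|\le C\,\mathbb E_G|\varphi|^3. \tag{2.1}$$
Let $\|w\|_z=\sum_kz^k|w_k|$, $z_2=\rho^{-1/2}$ and $z_3=\rho^{-2/3}$. Since the $\ell^1$ norm dominates the $\ell^p$ norm,
$$\mathbb E_G|\varphi|^p\le C\|q-G\|_{z_p}^p,\qquad p=2,3. \tag{2.2}$$
Define $\gamma(z)=(1-1/z)(1-\rho z)$. Then $\gamma(z_2)=\gamma$, and we put $\gamma_3=\gamma(z_3)$. With $y=\rho^{1/6}$,
$$3\gamma_3-2\gamma=(1-y)^2(1+2y+2y^3+y^4)>0. \tag{2.3}$$

We quote two facts from [8], Sections 2 and 3.1.

(F1) The fluid limit is uniquely defined for all time. Its mean remains $R$, and $D_{\rm KL}(\mathbf x(t)\|G)$ is nonincreasing.

(F2) There are $\theta,c>0$, depending only on an upper bound for the number of balls per box, such that for all $N\geq2$, all initial configurations $b$, and all $i$ and $t$,
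$$\mathbb E\,e^{\theta B_i(t)}\le2(1+e^{\theta b_i-ct}).$$

Each $Y_i(t)$ is dominated by $H$ plus a Poisson$(t)$ variable. This justifies differentiating the series below term by term.

**3. The fluid limit and a killed random walk.** If the walk is killed on reaching $0$, its forward equation is
$$w_k'=\lambda w_{k-1}-(1+\lambda)w_k+w_{k+1},\qquad k\ge1,\qquad w_0=0. \tag{3.1}$$
Given $\lambda(\cdot)$, this equation is linear and preserves positivity. The tail sums $w_k=\sum_{l\ge k}(q_i-q_j)(l)$ solve it. The deviation of $\mathbf x$ from equilibrium can also be encoded by a solution. For $Y$ with law $\mathbf x(t)$, define
$$v_k=\rho\,\mathbb E(Y-k+1)^+-\mathbb E(Y-k)^+,\qquad k\ge1 .$$
Let $S$ be the right shift on sequences indexed by $k\geq1$, with $(Sw)_1=0$.

LEMMA 3.1. *The sequence $v$ solves (3.1), and $v_1=\lambda-\rho$. Moreover,*
$$\Lambda:=\int_0^\infty|\lambda-\rho|\,dt\le\sum_k|v_k(0)|\le\tfrac12\mathbb E\,Y(0)(Y(0)+1)\le RH.$$
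*For $z\in\{z_2,z_3\}$ we have $\|\mathbf x-G\|_z\le C\|v\|_z$. With $a_k=r^{-k}v_k$,*
$$\chi^2(\mathbf x)=\frac{|a-rSa|^2}{\rho(1-\rho)} . \tag{3.2}$$

LEMMA 3.2. *Let $w$ solve (3.1), with $w(0)$ finitely supported. For $z>1$,*
$$\|w(t)\|_z\le e^{(z-1)\Lambda-\gamma(z)t}\|w(0)\|_z. \tag{3.3}$$
*Put $A_k=e^{\gamma t}r^{-k}w_k$ and $M=\sum_kkA_k$. If $w(0)\ge0$, then*
$$e^{-2\Lambda/r}M(0)\le M(t)\le e^{2\Lambda/r}M(0). \tag{3.4}$$

Apply (3.3) to $v$ and to the tail sums of $q_i-q_j$. As $q_i-\mathbf x$ is an average of such differences, we get, for any $H$,
$$\|q_i(t)-G\|_z\le e^{CH-\gamma(z)t},\qquad z\in\{z_2,z_3\}. \tag{3.5}$$
In particular, each fixed moment of $Y_i(t)$ is at most $N^{o(1)}$. By the Cauchy–Schwarz inequality,
$$\lambda_*:=\inf_t\lambda(t)\ge\inf_tR^2/\mathbb EY(t)^2\ge N^{-o(1)}.$$

LEMMA 3.3. *Let $\mathcal X(t)=\sum_i\chi^2(q_i(t))$. For fixed $K$, uniformly in $t\le K\log N$,*
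$$\mathcal X(t)=N^{1+o(1)}e^{-2\gamma t}.$$

PROOF OF LEMMA 3.1. Let $m_k=\mathbb E(Y-k)^+$. Then $m_0=R$, $m_1=R-\lambda$, and
$$m_k'=\lambda m_{k-1}-(1+\lambda)m_k+m_{k+1},\qquad k\ge1.$$
Hence $v_k=\rho m_{k-1}-m_k$ satisfies (3.1) for $k\ge2$. As $(1-\rho)R=\rho$, we have $v_1=\lambda-\rho$. Finally,
$$v_1'=m_1-m_2-\lambda^2=v_2-(1+\lambda)v_1,$$
because $(1-\rho)m_1=\rho-(1-\rho)\lambda$.

Let $\bar v$ solve (3.1) from $|v_k(0)|$. Then $|v_k|\le\bar v_k$ and $(\sum_k\bar v_k)'=-\bar v_1$. Together with $|v_k|\le m_{k-1}$, this gives the bounds on $\Lambda$.

For $k\in\mathbb Z$, let $n_k$ be $m_k$ minus its value under $G$. It vanishes for $k\le0$. The sequence $u=\mathbf x-G$ is the second difference of $n$, and $v_k=\rho n_{k-1}-n_k$. The generating functions $U$ and $W$ of $u$ and $v$ therefore satisfy
$$(1-\rho z)U(z)=-z^{-1}(1-z)^2W(z).$$
Since $z_2,z_3<1/\rho$, the bound on $\|u\|_z$ follows. At $z=e^{i\omega}/r$ the identity gives $|U|=r^{-1}|1-re^{i\omega}||W|$. Parseval's identity now gives (3.2). □

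PROOF OF LEMMA 3.2. By comparison we may assume $w\ge0$. Then
$$\tfrac d{dt}\|w\|_z=\big[(\lambda-\rho)(z-1)-\gamma(z)\big]\|w\|_z-w_1,$$
which gives (3.3). Let $\Delta$ be the discrete Laplacian on $\{1,2,\dots\}$ with zero boundary value. Since $1+\rho=2r+\gamma$,
$$A'=r\Delta A+(\lambda-\rho)(S/r-1)A. \tag{3.6}$$
As $\sum_k k(\Delta A)_k=0$, this implies
$$M'=(\lambda-\rho)\Big[(1/r-1)M+r^{-1}\sum_kA_k\Big]. \tag{3.7}$$
Thus $|M'|\le(2/r)|\lambda-\rho|M$, which gives (3.4). □

PROOF OF LEMMA 3.3. The upper bound follows from (2.2) and (3.5).

For the lower bound, let $w$ be $v$ or the tail sums of some $q_i-q_j$. Since $z_3>1/r$, (3.3) shows that the terms with $k>(\log N)^2$ contribute at most $1/N$ to $M(t)$. The Cauchy–Schwarz inequality then bounds $\sum_k r^{-2k}w_k^2$ from below. Using (3.2), or $(q_i-q_j)(k)=w_k-w_{k+1}$, we obtain
$$\sqrt{\chi^2(\mathbf x)}\quad\text{or}\quad\sqrt{\chi^2(q_i)}+\sqrt{\chi^2(q_j)}\ \ge\ c(\log N)^{-3}e^{-\gamma t}\big(|M(t)|-N^{-1}\big), \tag{3.8}$$
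respectively. This step only needs $H\le\log N$.

Fix a small $\eta>0$ and let $k_0$ be the most frequent initial occupancy. Suppose first that more than $N^{1-\eta}$ boxes have a different one. Then two distinct occupancies are each shared by at least $N^{1-\eta}/(H+1)$ boxes. The corresponding tail sums can be taken nonnegative, with $M(0)\ge1$. By (3.4) and (3.8), $\mathcal X\ge N^{1-\eta-o(1)}e^{-2\gamma t}$.

Otherwise $|k_0-R|\le HN^{-\eta}$, so $1\le k_0\le R+1$ for large $N$. In this case $v(0)$ is the sum of the nonzero, nonnegative sequence
$$\mathbf 1_{\{k\le k_0\}}\big(1-(1-\rho)(k_0-k+1)\big)$$
and an error supported on $[1,H]$ with entries at most $HN^{-\eta}$ in absolute value. By linearity and (3.4), $M(t)\ge N^{-o(1)}-N^{-\eta+o(1)}$. By convexity and (3.8), $\mathcal X\ge N\chi^2(\mathbf x)\ge N^{1-o(1)}e^{-2\gamma t}$. As $\eta$ is arbitrary, the lemma follows. □

**4. Convergence of $D_{\rm KL}(\mathbf x\|G)$.** For the flat start,
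$$v_k(0)=\frac k{R+1}\mathbf 1_{\{k\le R\}}.$$
Hence $v\ge0$ and $\lambda\ge\rho$ at all times, and $\Lambda\le R/2$. This positivity rules out cancellation in the leading term.

PROOF OF THEOREM 1.1. Take $w=v$ in Lemma 3.2. Note that
$$(1/r-1)\Lambda\le\tfrac R2\big(\sqrt{1+1/R}-1\big)\le\tfrac14 .$$
Consider the quadratic form $[A]^2=|A-rSA|^2=\langle A,(\gamma-r\Delta)A\rangle$. The operator $\Delta$ is nonpositive with respect to it. The shift $S$ is an isometry for it, because $S$ commutes with $1-rS$. By (3.6),
$$\tfrac d{dt}[A]^2\le2(\lambda-\rho)(1/r-1)[A]^2 .$$
So (3.2) gives $\chi^2(\mathbf x(t))\le e^{1/2}e^{-2\gamma t}\chi^2(\delta_R)$. Since $\chi^2(\delta_R)\le1/G_R\le e(R+1)$, the first claim follows.

By (3.7) and (3.4), $M(t)$ increases to a limit $M_\infty\in(0,\infty)$. We have $M(0)=\Theta(R^2)$, and (3.3) gives $\sum_kA_k(t)\le e^{1/4}\sum_kA_k(0)=O(R)$. Integrating (3.7) shows that $M_\infty=\Theta(R^2)$.

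Let $F(t,\omega)=\sum_kA_k(t)\sin k\omega$ for $\omega\in[0,\pi]$, and put $E(\omega)=2r(1-\cos\omega)$. By (3.6),
$$F(t,\omega)=e^{-tE(\omega)}F(0,\omega)+\int_0^tv_1(s)\,e^{-(t-s)E(\omega)}\sum_k\big((S/r-1)A(s)\big)_k\sin k\omega\,ds. \tag{4.1}$$
By (3.3), $v_1(s)\le Ce^{-\gamma s}$. Also $|\sin k\omega|\le k\omega$ and $M\le M_\infty$. Splitting the integral at $t/2$ gives $|F(t,\omega)|\le C\omega e^{-ct\omega^2}$. Dominated convergence in (4.1) gives, for fixed $y$,
$$\sqrt t\,F(t,y/\sqrt t)\to ye^{-ry^2}\Big(M(0)+\int_0^\infty M'(s)\,ds\Big)=M_\infty\,ye^{-ry^2}.$$
By Parseval's identity and dominated convergence again,
$$t^{3/2}[A(t)]^2=\frac{2t^{3/2}}\pi\int_0^\pi(\gamma+E(\omega))F(t,\omega)^2d\omega\to\frac{2\gamma M_\infty^2}\pi\int_0^\infty y^2e^{-2ry^2}dy=\frac{\gamma M_\infty^2}{2\sqrt\pi(2r)^{3/2}} .$$
The error term in (2.1) is $O(e^{-3\gamma_3t})$, which is negligible by (2.3). The second claim follows from (3.2), with
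$$C_R=\frac{\gamma M_\infty^2}{4\sqrt\pi\,\rho(1-\rho)(2r)^{3/2}}=\Theta(R^3). \tag{4.2}$$
□

**5. A gradient bound.** Let $\mathcal L$ be the generator of the MFZRP and $P_t=e^{t\mathcal L}$. Let $e_i$ denote one ball in box $i$. Define
$$\Gamma g(b)=\frac1N\sum_{i:b_i>0}\sum_l\big(g(b-e_i+e_l)-g(b)\big)^2 .$$

PROPOSITION 5.1. *For every $\varepsilon>0$ there are $c_1,\delta_1>0$ such that the following holds for large $N$. If $f:\mathcal B_N\to[0,1]$, $t\ge\varepsilon\log N$ and $\max_ib_i\le\delta_1\log N$, then $\Gamma(P_tf)(b)\le N^{-2c_1}$.*

The sum defining $\Gamma$ has total weight of order $N$. The proposition therefore says that a typical move changes $P_tf$ by much less than $N^{-1/2}$. Coupling alone would give only a small negative power of $N$.

Let $\xi(t)$ be an MFZRP with $NR-1$ balls. Given its path, a *tagged ball* $I(t)$ jumps to a uniformly chosen box at rate $1$ while $\xi_I=0$, and otherwise waits. Then $\xi+e_I$ is an MFZRP. Couple two tagged balls $I,J$ so that, while $\xi_I=\xi_J=0$, they jump together to the same box. Let $\zeta$ be the time of their first joint jump. From then on $I=J$.

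The next lemma is an exponential version of the coalescence estimate in [6], Section 2.

LEMMA 5.2. *If $\max_l\xi_l(0)\le h$, then $\mathbb P(\zeta>t)\le\kappa_t:=Ce^{\theta h-ct}$ for all starting positions of $I$ and $J$.*

Now start $B$ from $b$. For each $i$ with $b_i>0$, start $\xi^i$ from $b-e_i$, using the same clocks. Then $B=\xi^i+e_{I^i}$, where $I^i$ is a tagged ball for $\xi^i$ that starts at $i$. Let $\ell_j(t)=\#\{i:I^i(t)=j\}$.

LEMMA 5.3. *Fix $\eta,K>0$. For large $N$ and $t\le K\log N$, $\mathbb P(\max_j\ell_j(t)>N^\eta)\le N^{-2}$.*

PROOF OF LEMMA 5.2. Let $\Phi=e^{\theta\xi_I}+e^{\theta\xi_J}+N^{-1}\sum_le^{\theta\xi_l}$. Given the path of $\xi$, the probability that $I(t)=l$ is at most $\mathbf 1_{\{l=I(0)\}}+t/N$, and likewise for $J$. By (F2),
$$\mathbb E\Phi(t)\le(4t+2)e^{-ct}\Phi(0)+4t+6 .$$
So there are constants $t_0\ge1$ and $K$ with $\mathbb E\Phi(t_0)\le\Phi(0)/2+K$.

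If $\Phi(0)\le4K$, the two tagged boxes hold a bounded number of balls. With probability at least some constant $p>0$, they receive no ball before time $1$, they are empty by time $1/2$, and the first tagged jump is a joint one in $(1/2,1]$. Put $K'=2K/p$. Treating $\Phi(0)\le4K$ and $\Phi(0)>4K$ separately, we get
$$\mathbb E\big[(\Phi(t_0)+K')\mathbf 1_{\{\zeta>t_0\}}\big]\le(1-c)(\Phi(0)+K').$$
Iterate, and use $\Phi(0)\le3e^{\theta h}$. □

PROOF OF LEMMA 5.3. When the clock $(j,l)$ rings and $B_j=1$, all tagged balls at $j$ move to $l$. They do not move otherwise. Such a move increases $\sum_j\ell_j^p$ by at most $2^p(\ell_j^{p-1}\ell_l+\ell_j\ell_l^{p-1})$. Since $\sum_j\ell_j\le N$,
$$\frac d{dt}\mathbb E\sum_j\ell_j^p\le2^{p+1}\,\mathbb E\sum_j\ell_j^{p-1}.$$
By induction, $\mathbb E\sum_j\ell_j(t)^p\le C_pN(1+t)^{p-1}$. Apply Markov's inequality with $p>4/\eta$. □

PROOF OF PROPOSITION 5.1. For $g:\mathcal B_N\to[0,1]$ and a configuration $\xi$ with $NR-1$ balls, define $g_\xi\in\mathbb R^N$ by
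$$g_\xi(l)=g(\xi+e_l)-N^{-1}\sum_jg(\xi+e_j).$$
Then
$$\Gamma g(b)=\sum_{i:b_i>0}\Big[N^{-1}|g_{b-e_i}|^2+g_{b-e_i}(i)^2\Big]. \tag{5.1}$$

Let $\xi(0)=\xi$ have maximum at most $h=\delta_1\log N$. Let $\Pi$ be the transition matrix of a tagged ball over $[0,t]$, given the path of $\xi$. For a row vector $w$ with zero sum,
$$\langle w,(P_tg)_\xi\rangle=\mathbb E\langle w\Pi,g_{\xi(t)}\rangle. \tag{5.2}$$
Write $\Pi=\operatorname{diag}(p)+\Pi'$, where $p_l$ is the conditional probability that a tagged ball started at $l$ makes no jump. The entries of $\Pi'$ lie in $[0,t/N]$.

By Lemma 5.2, $\mathbb Ep_l\le\kappa_t$ and $\mathbb E\|w\Pi\|_{\ell^1}\le\kappa_t\|w\|_{\ell^1}$. Hence $\mathbb E\|w\Pi'\|_{\ell^1}\le2\kappa_t\|w\|_{\ell^1}$. Since also $\|w\Pi'\|_{\ell^\infty}\le t\|w\|_{\ell^1}/N$,
$$\mathbb E|w\Pi'|^2\le2t\kappa_t\|w\|_{\ell^1}^2/N. \tag{5.3}$$
It follows that $\mathbb E|w\Pi|^2\le C(1+t)\kappa_t|w|^2$. By (5.2),
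$$|(P_tg)_\xi|^2\le C(1+t)\kappa_t\,\mathbb E|g_{\xi(t)}|^2. \tag{5.4}$$

Next take $\xi=b-e_i$ and $w=e_i-N^{-1}(1,\dots,1)$. Then $w\Pi=p_ie_i+(w\Pi'-p/N)$. By (5.3), the term in brackets has expected squared norm at most $C(1+t)\kappa_t/N$.

The first term contributes to (5.2) the expectation of $g_{\xi^i(t)}(i)$ on the event that $I^i$ has not jumped. This event has probability at most $\kappa_t$, and on it $\xi^i(t)=B(t)-e_i$. By the Cauchy–Schwarz inequality,
$$(P_tg)_{b-e_i}(i)^2\le C(1+t)\kappa_t\,\mathbb E\Big[\mathbf 1_{\{B_i(t)>0\}}\,g_{B(t)-e_i}(i)^2+N^{-1}|g_{\xi^i(t)}|^2\Big]. \tag{5.5}$$

Insert (5.4) and (5.5) into (5.1). Exactly $\ell_j(t)$ of the configurations $\xi^i(t)$ equal $B(t)-e_j$. Using $\Gamma g\le N$ and Lemma 5.3, for $t\le\varepsilon\log N$,
$$\Gamma(P_tg)(b)\le C(1+t)\kappa_t\,\mathbb E\Big[\max_j\ell_j(t)\,\Gamma g(B(t))\Big]\le C(1+t)\kappa_t\big(N^\eta\,\mathbb E\Gamma g(B(t))+1\big).$$
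Let $T=\varepsilon\log N$, take $g=P_{T-t}f$, and average over $t\in[T-1,T]$. The martingale $P_{T-t}f(B(t))$ gives
$$\int_0^T\mathbb E\,\Gamma(P_{T-t}f)(B(t))\,dt=\operatorname{Var}f(B(T))\le1 .$$
So $\Gamma(P_Tf)(b)\le C(1+T)N^{\eta+\theta\delta_1-c\varepsilon}$. Choose $\eta$ and $\delta_1$ small. For $t>T$, apply this bound to $P_{t-T}f$. □

**6. Bounds on the independent walks.** Fix $t>0$ and put $\tau=\min\{t,1\}$. With $q_i=q_i(t)$ and $q_i(-1)=0$, define
$$\alpha_i(k)=\frac{q_i(k-1)}{q_i(k)},\qquad\beta_i(k)=\frac{q_i(k+1)}{q_i(k)} .$$
In expectations these functions are evaluated at $Y_i=Y_i(t)$. Thus $\mathbb E\alpha_i=1$ and $\sum_i\mathbb E\beta_i=N\lambda$.

LEMMA 6.1. *Uniformly in $i$ and $t>0$:*

(i) $\mathbb E\alpha_i^p+\mathbb E\beta_i^p\le N^{o(1)}\tau^{1-p}$ *for $p=2,3,4$;*

(ii) $\mathbb E(\beta_i-\lambda)^2\le N^{o(1)}\tau^{-1}e^{-\gamma t/2}$;

(iii) $|\mathbb Ee^{i\omega Y_i}|\le\exp(-N^{-o(1)}\tau\omega^2)$ *for $|\omega|\le\pi$, and* $\mathbb E|Y_i-\mathbb EY_i|^p\le N^{o(1)}\tau$ *for $p=2,3$;*

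(iv) $\min\{\mathbb P(Y_i\ge k),\mathbb P(Y_i<k)\}\le e^{2t}\min\{q_i(k-1),q_i(k)\}$ *for $k\ge1$.*

Let $Q_t=\bigotimes_iq_i(t)$, $Z_t=Q_t(\mathcal B_N)$ and $\sigma_t^2=\sum_i\operatorname{Var}Y_i(t)$. We allow $t=\infty$, with $q_i=G$ and $\mu_\infty=\pi$.

LEMMA 6.2. *Fix $\eta>0$. Uniformly in $t\in[N^{\eta-1}/2,\infty]$, we have $\sigma_t^2=N^{1+o(1)}\tau$ and $Z_t\sim(2\pi\sigma_t^2)^{-1/2}$. If $F\ge0$ depends on at most $\lceil N/2\rceil$ boxes, then*
$$\mu_t(F)\le N^{o(1)}Q_t(F). \tag{6.1}$$

PROOF OF LEMMA 6.1. A walk that visits a site stays there for a further time $s$ with probability at least $e^{-2s}$. Of the two events in (iv), the one that does not hold at time $0$ forces visits to both $k-1$ and $k$. This proves (iv).

Let $p(j,k)$ be the transition probability from time $t-\tau$ to time $t$, and let $l=\int_{t-\tau}^t\lambda\ge\lambda_*\tau$. For $k\le j$, the same observation gives $p(j,k-1)\le e^2p(j,k)$. For $k>j$, counting right steps gives
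$$p(j,k-1)\le\frac{l^{k-j-1}}{(k-j-1)!},\qquad p(j,k)\ge e^{-2}\frac{l^{k-j}}{(k-j)!}.$$
The same arguments apply to left steps. Therefore
$$p(j,k\pm1)\le e^2\Big(1+\frac{|k-j|}{\lambda_*\tau}\Big)p(j,k).$$
Put $J=|Y_i(t)-Y_i(t-\tau)|$. Averaging over $j$ shows that $\alpha_i$ and $\beta_i$ are at most $e^2(1+\mathbb E[J\mid Y_i(t)]/(\lambda_*\tau))$. As $J$ is dominated by a Poisson$(2\tau)$ variable, $\mathbb EJ^p\le C\tau$. Jensen's inequality gives (i).

For $t\le1$, (ii) follows from (i). For $t\ge1$, (3.5) gives
$$\mathbb E|\beta_i-\lambda|=\sum_k|q_i(k+1)-\lambda q_i(k)|\le N^{o(1)}e^{-\gamma t}.$$
Now use (i) and $\mathbb EX^2\le(\mathbb E|X|\,\mathbb E|X|^3)^{1/2}$.

Finally, $p(j,j)\,p(j,j+1)\ge e^{-4}\lambda_*\tau$. So the characteristic function of $p(j,\cdot)$ has squared modulus at most $1-2e^{-4}\lambda_*\tau(1-\cos\omega)$. Averaging over $j$ gives the first part of (iii). The moment bounds follow from Poisson domination for $t\le1$, and from (3.5) for $t\ge1$. □

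PROOF OF LEMMA 6.2. The estimate for $\sigma_t^2$ follows from Lemma 6.1(iii), letting $\omega\to0$ for the lower bound. Since $\sum_i\mathbb EY_i=NR$,
$$Z_t=\frac1{2\pi}\int_{-\pi}^\pi\prod_j\mathbb Ee^{i\omega(Y_j-\mathbb EY_j)}\,d\omega .$$
For $|\omega|\le(N\tau)^{-2/5}$, the third moment bound shows that the product is $\exp(-\sigma_t^2\omega^2/2+o(1))$. Elsewhere its modulus is at most $\exp(-N^{-o(1)}(N\tau)^{1/5})$. As $N\tau\ge N^\eta/2$, the asymptotics of $Z_t$ follow.

Fourier inversion also shows that a sum of at least $\lfloor N/2\rfloor$ of the $Y_j$ takes any given value with probability at most $N^{o(1)}(N\tau)^{-1/2}\le N^{o(1)}Z_t$. Conditioning on the boxes on which $F$ depends gives (6.1). □

**7. Convergence to the conditioned product measure.** We first measure how far $\mu_s$ is from solving the forward equation. The generator is symmetric, and on $\mathcal B_N$,
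$$\frac{\mathcal LQ_s}{Q_s}=\frac1N\sum_{i\ne j}\big(\alpha_i\beta_j-\mathbf 1_{\{b_i>0\}}\big),\qquad\frac{\partial_sQ_s}{Q_s}=\sum_i\big(\lambda\alpha_i+\beta_i-\lambda-\mathbf 1_{\{b_i>0\}}\big).$$
Here $\alpha_i=\alpha_i(b_i)$ and $\beta_i=\beta_i(b_i)$, at time $s$. The difference is
$$V_s=\frac1N\sum_i(\alpha_i-1)\sum_j(\beta_j-\lambda)-\frac1N\sum_i\big(\alpha_i\beta_i-\mathbf 1_{\{b_i>0\}}\big).$$
Normalizing gives $\partial_s\mu_s=\mathcal L\mu_s-(V_s-\mu_s(V_s))\mu_s$. Thus, for $f_s=P_{t-s}f$,
$$\frac d{ds}\mu_s(f_s)=-\operatorname{Cov}_{\mu_s}(V_s,f_s). \tag{7.1}$$
At late times $V_s$ is small. At early times it is not, but then $f_s$ is almost constant on typical configurations.

Fix $\varepsilon>0$, and take $c_1,\delta_1$ from Proposition 5.1 applied with $\varepsilon/2$. Set
$$\eta=\min\{c_1/4,1/10\},\quad L=N^\eta,\quad h=\lfloor\delta_1\log N\rfloor-1,\quad s_0=\frac L{2N},\quad s_1=\delta\log N,$$
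where $\delta\le\min\{\eta,\varepsilon\}/2$ is chosen in Lemma 7.2.

LEMMA 7.1. *For $s\ge s_0$,*
$$\mu_s|V_s|\le N^{o(1)}e^{-\gamma s/4}/\min\{s,1\}\qquad\text{and}\qquad Q_s(V_s^2)\le N^6 .$$

Call $b_i^0$ the *type* of box $i$. A function is *invariant* if it is unchanged by permuting boxes of the same type. The *cell* $(a,k)$ consists of the boxes of type $a$ that currently hold $k$ balls. Let $E_{a,k}$ be its expected size under $Q_s$, and let $T_{a,k}$ count the boxes of type $a$ that hold at least $k$ balls.

Let $\mathcal T_s$ be the set of $b\in\mathbb N^N$ with $\max_ib_i\le h$ and
$$|T_{a,k}(b)-Q_s(T_{a,k})|\le L\Big(1+\sqrt{\min\{E_{a,k-1},E_{a,k}\}}\Big),\qquad a\le H,\quad1\le k\le h+1. \tag{7.2}$$

LEMMA 7.2. *If $\delta$ is small enough, then $Q_s(\mathcal T_s^c)\le N^{-12}$ for $s\le s_1$ and large $N$. Also $b^0\in\mathcal T_{s_0}$.*

LEMMA 7.3. *Let $g$ be invariant, with $\Gamma g(b)\le N^{-2c_1}$ whenever $\max_ib_i\le h+1$. For large $N$ and all $b,b'\in\mathcal T_s\cap\mathcal B_N$,*
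$$|g(b)-g(b')|\le N^{-c_1}L^3\le N^{-c_1/4}.$$

PROOF OF LEMMA 7.1. Split each of the sums $\sum_i(\alpha_i-1)$ and $\sum_j(\beta_j-\lambda)=\sum_j(\beta_j-\mathbb E\beta_j)$ into two halves. By (6.1) and independence, their second moments under $\mu_s$ are at most $N^{o(1)}\sum_i\mathbb E\alpha_i^2$ and $N^{o(1)}\sum_j\mathbb E(\beta_j-\lambda)^2$. The Cauchy–Schwarz inequality and Lemma 6.1(i),(ii) bound the first term of $V_s$.

For the second term, write
$$\alpha_i\beta_i-\mathbf 1_{\{b_i>0\}}=\alpha_i(\beta_i-\lambda)+(\lambda\alpha_i-\mathbf 1_{\{b_i>0\}}).$$
Note that $\mathbb E|\lambda\alpha_i-\mathbf 1_{\{Y_i>0\}}|=\mathbb E|\beta_i-\lambda|$. The same estimates now apply. Finally, Lemma 6.1(i) with $p=4$ gives $Q_s(V_s^2)^{1/2}\le N^{1+o(1)}s_0^{-3/2}\le N^3$. □

PROOF OF LEMMA 7.2. Under $Q_s$, $T_{a,k}$ is binomial. By Lemma 6.1(iv) and $e^{2s}\le L$, its variance is at most $L\min\{E_{a,k-1},E_{a,k}\}$. By Bernstein's inequality, each condition in (7.2) fails with probability at most $2e^{-cL}$. Also
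$$Q_s\Big(\max_ib_i>h\Big)\le N\,\mathbb P\big(\text{Poisson}(s_1)>h-H\big)\le N(2e\delta/\delta_1)^{(\delta_1/2)\log N},$$
which is at most $N^{-13}$ for small $\delta$. The last claim holds because the expected number of walks that have moved by time $s_0$ is at most $2Ns_0=L$. □

PROOF OF LEMMA 7.3. We join $b$ to $b'$ by a path of moves, each of which has many symmetric copies.

Within each type, arrange both configurations in decreasing order. The number of boxes of type $a$ that must cross between levels $k-1$ and $k$ is then $|T_{a,k}(b)-T_{a,k}(b')|$. By (7.2),
$$D:=\sum_i|b_i-b_i'|\le2(H+1)(h+1)L(1+\sqrt N)\le N^{2/3}.$$
Some cell with $k\ge1$ contains at least $NR/((H+1)h^2)$ boxes in $b$. It therefore contains a *reservoir* of at least $2N/L$ boxes on which $b$ and $b'$ agree.

Change each $b_i$ to $b_i'$ one ball at a time. At each step, take the ball from, or give it to, a reservoir box not used before. At least $N/L$ reservoir boxes always remain unused. Suppose box $i$ currently lies in a cell of size $n$. By invariance, at least $n(N/L-1)$ terms in the sum defining $\Gamma g$ equal the squared increment of this step. The step therefore changes $g$ by at most $N^{-c_1}\sqrt{2L/n}$.

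Fix a cell and write $E=E_{a,k}$. By (7.2), boxes outside the reservoir make at most $4L(1+\sqrt E)$ steps from this cell. Its initial size is at least $E-2L(1+\sqrt E)$. If it is not the reservoir cell, then at each of these steps
$$n\ge\max\{1,\,E-6L(1+\sqrt E)\},\qquad\text{so}\qquad1+\sqrt E\le CL\sqrt n .$$
The last inequality also holds for the reservoir cell, where $n\ge N/L$. The steps from one cell thus change $g$ by at most $CN^{-c_1}L^{5/2}$ in total. There are at most $(H+1)(h+1)$ cells.

We have now reached $b'$, except that $D/2$ reservoir boxes have one ball too many and $D/2$ have one too few. This configuration can be reached from $b'$ by $D/2$ moves between unused reservoir boxes. Each such move changes $g$ by at most $2N^{-c_1}L/\sqrt N$. No occupancy along either path exceeds $h+1$. Adding the bounds proves the lemma. □

PROOF OF THEOREM 1.4. Let $t\ge\varepsilon\log N$. Both $\nu_t$ and $\mu_t$ are invariant, so it suffices to test against invariant $f:\mathcal B_N\to[0,1]$. Each $f_s$ is then invariant. By (7.1),
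$$\nu_t(f)-\mu_t(f)=\big[f_0(b^0)-f_{s_0}(b^0)\big]+\big[f_{s_0}(b^0)-\mu_{s_0}(f_{s_0})\big]+\int_{s_0}^t\operatorname{Cov}_{\mu_s}(V_s,f_s)\,ds .$$
For $s\le s_1$, Proposition 5.1 applies to $f_s$. Since $|\mathcal Lg|\le\sqrt{N\Gamma g}$, the first bracket is at most $s_0\sqrt N\le N^{-1/4}$ in absolute value.

Let $s\in[s_0,s_1]$. Lemma 6.2 gives $Z_s\ge1/N$. By Lemmas 7.1 and 7.2,
$$\mu_s(\mathcal T_s^c)\le N^{-11},\qquad\mu_s\big(|V_s|\mathbf 1_{\mathcal T_s^c}\big)\le N\cdot N^3\cdot N^{-6}=N^{-2}.$$
By Lemma 7.3, the second bracket is at most $N^{-c_1/4}+N^{-11}$ in absolute value, and
$$|\operatorname{Cov}_{\mu_s}(V_s,f_s)|\le\big(2N^{-c_1/4}+N^{-11}\big)\mu_s|V_s|+N^{-2}.$$
Lemma 7.1 gives $\int_{s_0}^{s_1}\mu_s|V_s|\,ds\le N^{o(1)}$. So $[s_0,s_1]$ contributes at most a fixed negative power of $N$.

The remaining part of the integral is at most $\int_{s_1}^\infty\mu_s|V_s|\,ds\le N^{-\gamma\delta/4+o(1)}$. □

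**8. Convergence in total variation.** It remains to compare $\mu_t$ with $\pi$. We use the standard Fourier method for conditioned sums; see, for example, [7].

LEMMA 8.1. *Fix $\vartheta>0$. Suppose that $t\sim(2\gamma)^{-1}\log N$ and $\mathcal X(t)=\vartheta^2$. Then $\mathcal D(t)\to\vartheta^2/2$ and $d(t)\to\operatorname{erf}(\vartheta/\sqrt8)$.*

PROOF. Passing to subsequences, we may assume that $R$ converges. Let $\varphi_j=q_j(t)/G-1$. By (2.2), (2.3) and (3.5),
$$\sum_j\mathbb E_G|\varphi_j|^3\le N^{1+o(1)}e^{-3\gamma_3t}\le N^{-c}. \tag{8.1}$$
The first claim follows from (2.1). For the second, write
$$\frac{d\mu_t}{d\pi}(b)=\frac{Z_\infty}{Z_t}\prod_j(1+\varphi_j(b_j)).$$
By (3.5) and Lemma 6.2, $Z_\infty/Z_t\to1$. By (6.1) and (8.1), $\sum_j|\varphi_j(b_j)|^3\to0$ in $\pi$-probability.

The von Bahr–Esseen inequality [10] states that $\mathbb E|\sum X_j|^{3/2}\le2\sum\mathbb E|X_j|^{3/2}$ for independent centered variables. Apply it to $\varphi_j^2-\mathbb E_G\varphi_j^2$ on each half of the boxes. With (6.1) and (8.1), this gives $\sum_j\varphi_j(b_j)^2\to\vartheta^2$ in $\pi$-probability. Hence
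$$\log\frac{d\mu_t}{d\pi}=\sum_j\varphi_j(b_j)-\frac{\vartheta^2}2+o(1)\qquad\text{in $\pi$-probability}.$$

For real $y$, Fourier inversion gives
$$\pi\big(e^{iy\sum_j\varphi_j}\big)=\frac1{2\pi Z_\infty}\int_{-\pi}^\pi\prod_j\mathbb E_G\,e^{iy\varphi_j(k)+i\omega(k-R)}\,d\omega,$$
where $k$ has law $G$. Put $\omega=x/\sqrt N$. The two sums in the exponent are uncorrelated, because
$$\sum_j\mathbb E_G[\varphi_j(k)(k-R)]=\sum_j(\mathbb EY_j-R)=0 .$$
By (8.1) and Lyapunov's theorem, the product tends to $\exp(-y^2\vartheta^2/2-x^2R(R+1)/2)$.

To dominate it, express the squared modulus of each factor using two independent copies of $k$, and use
$$1-\cos(u+u')\ge\tfrac12(1-\cos u)-(1-\cos u').$$
This bounds the modulus of the product by $\exp(-cx^2+Cy^2\vartheta^2)$. By dominated convergence and Lemma 6.2, $\sum_j\varphi_j$ is asymptotically normal under $\pi$, with mean $0$ and variance $\vartheta^2$.

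With $\mathcal N$ a standard normal variable, bounded convergence gives
$$\|\mu_t-\pi\|_{\rm TV}=\pi\Big[\Big(1-\frac{d\mu_t}{d\pi}\Big)^+\Big]\to\mathbb E\big(1-e^{\vartheta\mathcal N-\vartheta^2/2}\big)^+=\operatorname{erf}(\vartheta/\sqrt8).$$
Theorem 1.4 allows us to replace $\mu_t$ by $\nu_t$. □

PROOF OF THEOREM 1.3. The function $d$ is nonincreasing. So is
$$\mathcal D=ND_{\rm KL}(\mathbf x\|G)+\sum_iD_{\rm KL}(q_i\|\mathbf x).$$
This follows from (F1) for the first term. For the sum it follows from the data processing inequality, since $q_i$ and $\mathbf x$ evolve under the same Markov kernels.

By Lemma 3.3 and continuity, for each $\vartheta>0$ and large $N$ there is a time $t(\vartheta)\sim(2\gamma)^{-1}\log N$ at which $\mathcal X=\vartheta^2$. By Lemma 8.1, both $d$ and $\operatorname{erf}(\sqrt{\mathcal D}/2)$, evaluated at $t(\vartheta)$, tend to $\operatorname{erf}(\vartheta/\sqrt8)$. These limits fill the interval $(0,1)$. Monotonicity, applied with a fine finite grid of values of $\vartheta$, gives (1.1) and the asymptotics of $t_{\rm mix}(\varepsilon)$. □

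PROOF OF THEOREM 1.2. By Theorem 1.1, $\mathcal D(t_N+s)=ND_{\rm KL}(\mathbf x(t_N+s)\|G)\to e^{-2\gamma s}$. Apply (1.1). □

**9. The initial configuration.** The condition on the occupancies in Theorem 1.3 cannot be relaxed.

PROPOSITION 9.1. *Let $R=1$. For every sufficiently small $\delta>0$ there are initial configurations with $H\le\delta\log N$ such that, for large $N$,*
$$t_{\rm mix}(1/4)\ge(1+\delta/2)(2\gamma)^{-1}\log N .$$

PROOF. If $\delta$ is small and $N$ is large, the supremum in (1.1) is at most $1/2$ for every configuration with $H\le\delta\log N$. Otherwise a diagonal sequence would contradict Theorem 1.3.

Let $H=\lfloor\delta\log N\rfloor$ and $n=\lfloor N/H^2\rfloor$. Put $H$ balls in each of $n$ boxes, leave $n(H-1)$ boxes empty, and put one ball in each of the others. The initial second moment is at most $2$, so $\Lambda\le3/2$.

For the difference between the types $H$ and $1$, we have $M(0)\ge2^{H/2}$. Take $t=(1+\delta/2)(2\gamma)^{-1}\log N$. By (3.4) and (3.8),
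$$\mathcal X(t)\ge cn(\log N)^{-6}2^He^{-2\gamma t}=N^{\delta(\log2-1/2)-o(1)}\to\infty .$$
By (2.2), (2.3) and (3.5), $\sum_j\mathbb E_G|\varphi_j|^3\le N^{1+C\delta}e^{-3\gamma_3t}\to0$ if $\delta$ is small. So $\mathcal D(t)\to\infty$ by (2.1), and $d(t)\ge1/2-o(1)$. □

When the largest occupancy is of order $N$, the mixing time is given in [8]. We have not determined it for largest occupancies of order $\log N$, or between that scale and $N$. We also know no closed form for the limit $M_\infty$ in (4.2).
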